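\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setlist{leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\twocat}{2\mathcal C\!\mathit{at}}
\newcommand{\tset}{\mathcal S\!\mathit{et}^{t\Delta^{\mathrm{op}}}}
\newcommand{\NRS}{N^{RS}}
\newcommand{\eqD}{\Delta[3]_{eq}}
\newcommand{\id}{\mathrm{id}}

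\begin{document}

\title[The natural nerve through lifting properties]
{The natural nerve of $2$-categories through lifting properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ozornova and Rovelli that Lack's model
structure for $2$-categories is right-transferred along the natural nerve from
the Riehl--Verity model structure for $(\infty,2)$-categories, and that this
nerve is homotopically fully faithful. The first statement is read off from the
lifting properties of the nerve, and the second follows from a retract argument.
Neither requires a computation of the left adjoint.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A strict $2$-category is the most rigid kind of $(\infty,2)$-category, and any
model of the weak notion should contain the homotopy theory of the strict one.
For strict $2$-categories, this homotopy theory is presented by Lack's model
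structure on $\twocat$ \cite{Lack1,Lack2}. For $(\infty,2)$-categories, we use
the Riehl--Verity model structure on the category $\tset$ of $t\Delta$-sets
\cite{ORmodel}. These are simplicial sets in which a simplex may carry labels
declaring it to be an equivalence.

The passage from one to the other starts with the nerve of Street \cite{Street}
and Duskin \cite{Duskin}. Labelling the simplices that represent identities gives
the Roberts--Street nerve $\NRS\cC$, which is usually not fibrant. Ozornova and
Rovelli \cite{ORnerves} label instead the adjoint equivalences and the invertible
$2$-morphisms. They obtain the \emph{natural nerve} $N$, with a left adjoint $c$,
and prove the three theorems below. We reprove them as Theorems~\ref{transfer},
\ref{counit} and~\ref{replacement}.

\begin{thmA}
A $2$-functor is a fibration, respectively a weak equivalence, if and only if its
natural nerve is one. That is, Lack's model structure is right-transferred along
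$N\colon\twocat\to\tset$.
\end{thmA}

\begin{thmB}
The counit $cN\cC\to\cC$ is an acyclic fibration for every $2$-category $\cC$.
It is therefore a cofibrant replacement, and $N$ is homotopically fully faithful.
\end{thmB}

\begin{thmC}
The inclusion $\NRS\cC\to N\cC$ is an anodyne extension with fibrant target.
\end{thmC}

The proofs of Theorems A and B in \cite{ORnerves} go through the left adjoint.
For Theorem A, the image under $c$ of each generating cofibration and each
elementary anodyne extension is identified, a transfer theorem produces a second
model structure on $\twocat$, and explicit retractions show that it is Lack's.
For Theorem B, the $2$-category $cN\cC$ is presented by generators and relations,
a natural isomorphism is defined by induction on words, and its naturality is
checked on each type of generator.

All of these steps can be dropped. For Theorem A we solve the lifting problems in
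the nerve itself. They amount to one commutative square, one cube and the
two-out-of-six property, and they characterize Lack's fibrations and acyclic
fibrations, so no transfer theorem is needed. For Theorem B we factor the unit
through the nerve of an explicit $2$-category $\cP$. By adjunction, the counit is
then a retract of an evident acyclic fibration $\cP\to\cC$. We use nothing about
$cN\cC$ except its universal property, and the two proofs share only the short
Lemma~\ref{labels}. We take for granted the two model structures and the standard
facts on equivalences in Remark~\ref{facts}.

Analogous embeddings are due to Campbell \cite{Campbell} for $2$-quasi-categories,
to Moser \cite{Moser} for $2$-fold complete Segal spaces, and to
Gagna--Harpaz--Lanari \cite[\S8]{GHL} for scaled simplicial sets. The last is the
closest. It factors the nerve through Lurie's Quillen equivalence
\cite[Theorem 4.2.7]{Lurie}, and carrying it over to $t\Delta$-sets also takes a
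comparison of models and of nerves \cite{GHL,MOR}. Fibrancy and Quillen
properties of Street nerves in all dimensions are studied by Loubaton
\cite{Loubaton} and Henry--Loubaton \cite{HL}. We use none of these results.

Several of our ingredients are classical. Horn filling in the Duskin nerve goes
back to \cite{Duskin}; see also \cite{Gurski} and \cite[Tags 00AB, 01WD]{Kerodon}.
The cube is the one familiar from the homotopy coherent nerve \cite{CP}. That maps
of nerves give normal (op)lax functors is well known \cite{Duskin,BFB}, and we
reprove what we need. The retract argument adapts the way Blackwell--Kelly--Power
\cite[\S4]{BKP} use the pseudolimit of an arrow to study pseudomorphism
classifiers. Finally, the three simplices used for Theorem C are those of
\cite{ORnerves}; there we only simplify the handling of labels.

\section{The model structure for strict $2$-categories}

We write $gf$ for the composite of $1$-morphisms, $\circ$ for vertical
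composition, and $*$ for horizontal composition and whiskering. ``Lifts against''
means ``has the right lifting property with respect to''.

\begin{notn}
A \emph{completion} of a $1$-morphism $f\colon x\to y$ is a triple
$(g,\eta,\epsilon)$, where $g\colon y\to x$, and
$\eta\colon\id_x\Rightarrow gf$ and $\epsilon\colon fg\Rightarrow\id_y$ are
invertible and satisfy the triangle identities. We let $\mathbb E$ be the free
adjoint equivalence, so that a $2$-functor $\mathbb E\to\cC$ is a $1$-morphism
with a completion. An automorphism of $\mathbb E$ exchanges its two objects.
\end{notn}

\begin{rmk}\label{facts}
The following hold in every $2$-category; see e.g.\ \cite[\S2]{LackCompanion}.
\begin{enumerate}
\item A $1$-morphism $f$ has a completion if and only if it is an equivalence.
A completion $(g,\eta,\epsilon)$ can be transported along any isomorphism
$\theta\colon g\Rightarrow g'$ to the completion
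$(g',(\theta*f)\circ\eta,\epsilon\circ(f*\theta^{-1}))$, and every completion of
$f$ arises from the given one in this way.
\item Whiskering with an equivalence is an equivalence of hom-categories.
\item The equivalences are the $1$-morphisms that become invertible once
isomorphic $1$-morphisms are identified. In particular they satisfy
two-out-of-three and two-out-of-six.
\end{enumerate}
\end{rmk}

A $2$-functor has a property \emph{locally} if all the functors it induces on
hom-categories have that property.

\begin{thm}[\cite{Lack1,Lack2}]\label{lack}
There is a model structure on $\twocat$ in which every object is fibrant and
\begin{itemize}
\item the weak equivalences are the biequivalences;
\item the fibrations are the local isofibrations that lift against
$[0]\to\mathbb E$;
\item the acyclic fibrations are the $2$-functors that are surjective on objects,
locally surjective on objects and locally fully faithful.
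\end{itemize}
\end{thm}

It follows from the last description that acyclic fibrations reflect equivalences
and invertible $2$-morphisms.

\section{The model structure for weak $2$-categories}

A presheaf on Verity's category $t\Delta$, or \emph{$t\Delta$-set}, is a
simplicial set with a set of \emph{labels} for each simplex of positive dimension,
and a distinguished label for each degenerate simplex \cite[\S1.1]{ORmodel}. A
simplex is \emph{marked} if it has a label. A map of $t\Delta$-sets is a
simplicial map together with a choice, for each non-distinguished label of a
simplex, of a label of its image. These choices are independent of each other.

\begin{notn}
In the following $t\Delta$-sets every simplex has at most one label. We list the
non-degenerate marked simplices.
\begin{itemize}
\item In $\Delta[m]$ and $\partial\Delta[m]$ there are none, and in $\Delta[m]_t$
there is only the top simplex.
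\item In $\Delta^k[m]$, and in its horn $\Lambda^k[m]$, they are the simplices
containing $\{k-1,k,k+1\}\cap[m]$.
\item In $\Delta^k[m]'$ the faces $d_{k-1}$ and $d_{k+1}$ of the top simplex are
marked as well, when they exist. In $\Delta^k[m]''$ so is $d_k$.
\item In $\eqD$ they are the edges $02$ and $13$ and all simplices of dimension at
least $2$. In $\Delta[3]^\sharp$ all edges are marked as well.
\item In a join, $\sigma\star\tau$ is marked when $\sigma$ or $\tau$ is.
\end{itemize}
\end{notn}

\begin{defn}
The \emph{elementary anodyne extensions} are
\begin{enumerate}
\item the \emph{horn} extensions $\Lambda^k[m]\to\Delta^k[m]$, for $m\ge1$ and
$0\le k\le m$;
\item the \emph{thinness} extensions $\Delta^k[m]'\to\Delta^k[m]''$, for $m\ge2$
and $0\le k\le m$;
\item the \emph{triviality} extensions $\Delta[m]\to\Delta[m]_t$, for $m\ge3$;
\item the \emph{saturation} extensions
$\Delta[l]\star\eqD\to\Delta[l]\star\Delta[3]^\sharp$, for $l\ge-1$.
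\end{enumerate}
An \emph{anodyne extension} is a retract of a transfinite composite of pushouts of
these maps.
\end{defn}

The Riehl--Verity model structure is constructed in \cite[Theorem 1.28]{ORmodel}
by showing that the anodyne extensions satisfy Cisinski's axioms. The description
of fibrations below is part of Cisinski's theorem \cite[Theorem 2.4.19]{Cisinski}.

\begin{thm}\label{rv}
There is a model structure on $\tset$ in which
\begin{itemize}
\item the cofibrations are the monomorphisms, and they are generated by the maps
$\partial\Delta[m]\to\Delta[m]$ for $m\ge0$ and $\Delta[m]\to\Delta[m]_t$ for
$m\ge1$;
\item anodyne extensions are acyclic cofibrations;
\item an object is fibrant, and a map between fibrant objects is a fibration, if
and only if it lifts against the elementary anodyne extensions.
\end{itemize}
\end{thm}

\section{The natural nerve-categorification adjunction}

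\begin{const}[\cite{ORnerves}]
Let $\cO_2[m]$ be the $2$-truncated $m$-th oriental. Send $[m]$ to $\cO_2[m]$,
and send $[m]_t$ to $\mathbb E$ if $m=1$, to $\cO_2[2]$ with its $2$-morphism
inverted if $m=2$, and to $\cO_2[m]$ if $m\ge3$. This functor
$t\Delta\to\twocat$ induces the adjunction
\[
c\colon\tset\rightleftarrows\twocat\colon N,
\]
which is written $c^\natural_2\dashv N^\natural_2$ in \cite{ORnerves}.

Explicitly, an $m$-simplex of $N\cC$ consists of objects $x_i$, $1$-morphisms
$f_{ij}\colon x_i\to x_j$ and $2$-morphisms
$\alpha_{ijk}\colon f_{ik}\Rightarrow f_{jk}f_{ij}$, with increasing indices in
$[m]$, such that for all $i<j<k<l$
\begin{equation}\tag{R}\label{R}
(f_{kl}*\alpha_{ijk})\circ\alpha_{ikl}=(\alpha_{jkl}*f_{ij})\circ\alpha_{ijl}.
\end{equation}
Simplicial operators act by reindexing, where $f_{ii}$, $\alpha_{iij}$ and
$\alpha_{ijj}$ are identities. In particular the underlying simplicial set is
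$3$-coskeletal. The labels are as follows.
\begin{itemize}
\item The labels of an edge are its completions. The distinguished label of
$\id_x$ consists of identities.
\item A triangle has one label if its $2$-morphism is invertible, and none
otherwise.
\item A simplex of dimension at least $3$ has exactly one label.
\end{itemize}
\end{const}

An edge can have many labels, and the next lemma takes care of this.

\begin{lem}\label{labels}
Let $F\colon\cA\to\cB$ be a local isofibration and $\sigma$ a marked simplex of
$N\cA$. Every label of $F\sigma$ is the image of a label of $\sigma$.
\end{lem}

\begin{proof}
Only the case of an edge $f$ needs an argument. Choose a completion
$(g,\eta,\epsilon)$ of $f$. By Remark~\ref{facts}(1), the given completion of $Ff$
is the transport of $(Fg,F\eta,F\epsilon)$ along an isomorphism
$Fg\Rightarrow\bar g$. Lift this to an isomorphism with source $g$, and transport
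$(g,\eta,\epsilon)$ along the lift.
\end{proof}

Theorem A is a formal consequence of the following proposition, whose proof
occupies Section~\ref{sec:lifting}.

\begin{prop}\label{lifting}
Let $F\colon\cA\to\cB$ be a $2$-functor.
\begin{enumerate}
\item $F$ is an acyclic fibration if and only if $NF$ lifts against the generating
cofibrations.
\item $F$ is a fibration if and only if $NF$ lifts against the elementary anodyne
extensions.
\end{enumerate}
\end{prop}

\begin{thm}\label{transfer}
The functor $N$ preserves and reflects fibrations and weak equivalences. In
particular $c\dashv N$ is a Quillen pair, and Lack's model structure is
right-transferred along $N$.
\end{thm}

\begin{proof}
Proposition~\ref{lifting}(2), applied to $\cC\to[0]$, shows that every $N\cC$ is
fibrant. By Theorem~\ref{rv}, the proposition therefore says that $N$ preserves
and reflects both fibrations and acyclic fibrations. So $N$ is right Quillen.
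Since all $2$-categories are fibrant, it preserves weak equivalences by Ken
Brown's lemma.

Suppose that $NF$ is a weak equivalence, and factor $F=QJ$ with $J$ a weak
equivalence and $Q$ a fibration. By two-out-of-three, $NQ$ is an acyclic
fibration. Hence so is $Q$, and $F$ is a weak equivalence.
\end{proof}

Theorem B rests on a factorization that we construct in Section~\ref{sec:factor}.

\begin{lem}\label{factor}
Let $e\colon\cL\to\cC$ be a $2$-functor and $u\colon N\cC\to N\cL$ a section of
$Ne$. There is a $2$-functor $r\colon\cP\to\cL$ such that $er$ is an acyclic
fibration and $u$ factors through $Nr$.
\end{lem}

\begin{thm}\label{counit}
For every $2$-category $\cC$, the counit $e\colon cN\cC\to\cC$ is an acyclic
fibration with cofibrant source. The functor $N$ is homotopically fully faithful.
\end{thm}

\begin{proof}
The unit $u\colon N\cC\to NcN\cC$ is a section of $Ne$. By Lemma~\ref{factor} we
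can write $u=Nr\circ s$, with $er$ an acyclic fibration. The transpose of $u$ is
the identity of $cN\cC$, so the transpose of $s$ is a section of $r$. Thus $e$ is
a retract of $er$, and is an acyclic fibration.

Every $t\Delta$-set is cofibrant, and $c$ is left Quillen by
Theorem~\ref{transfer}. Hence $cN\cC$ is cofibrant and $e$ is the derived counit,
which we have just shown to be a weak equivalence.
\end{proof}

\section{Relation with the Roberts--Street nerve}

The Roberts--Street nerve $\NRS\cC\subseteq N\cC$ has the same simplices as
$N\cC$. It keeps the distinguished labels of edges, the labels of triangles whose
$2$-morphism is an identity, and all labels in dimension at least $3$.

\begin{thm}\label{replacement}
The inclusion $\NRS\cC\to N\cC$ is an anodyne extension with fibrant target.
\end{thm}

\begin{proof}
The target is fibrant by Theorem~\ref{transfer}. By the small object argument, it
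suffices to find a diagonal in each square formed by maps $a\colon\NRS\cC\to X$
and $b\colon N\cC\to Y$ and a map $p\colon X\to Y$ that lifts against the
elementary anodyne extensions. Call a marked simplex $\sigma$ of $N\cC$
\emph{good} if, for each of its labels $\ell$, the simplex $a(\sigma)$ has a label
over $b(\ell)$. The diagonal exists once all marked edges and triangles are good.

Let $K\to K'$ be a thinness or saturation extension and $\tau\colon K'\to N\cC$ a
map. Suppose that $a\tau(\rho)$ is marked whenever $\rho$ is marked in $K$. Then
$\tau(\rho)$ is good whenever $\rho$ is marked in $K'$ but not in $K$. Indeed, a
choice of labels makes $a\tau$ a map $K\to X$. Extend its composite with $p$ to
$K'$ by using the prescribed label $b(\ell)$ on $\rho$ and $b\tau$ on the other new
labels, and solve the resulting lifting problem.

We apply this three times. In each case the simplices marked in $K$ go to
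simplices that are marked in $\NRS\cC$ or are already known to be good.
Unspecified $1$- and $2$-morphisms are identities.
\begin{itemize}
\item An invertible triangle $\alpha\colon h\Rightarrow\id_yf$ is good. Take
$K=\Delta[0]\star\eqD$, with vertices $v,0,1,2,3$, and $\rho=v01$. Put
$f_{v0}=f_{v2}=f$, $f_{v1}=f_{v3}=h$,
$\alpha_{v01}=\alpha_{v23}=\alpha_{v03}=\alpha$ and $\alpha_{v12}=\alpha^{-1}$.
\item Any invertible triangle $\alpha\colon h\Rightarrow gf$ is good. Take
$K=\Delta^2[3]'$ and $\rho=013$. Put $f_{01}=f$, $f_{12}=f_{13}=g$, $f_{02}=gf$,
$f_{03}=h$ and $\alpha_{013}=\alpha_{023}=\alpha$.
\item An edge $f$ with a completion $(g,\eta,\epsilon)$ is good. Take $K=\eqD$ and
$\rho=01$. Put $f_{01}=f_{23}=f_{03}=f$, $f_{12}=g$, $\alpha_{012}=\eta$ and
$\alpha_{123}=\epsilon^{-1}$. Here \eqref{R} is a triangle identity.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Proposition~\ref{lifting}}\label{sec:lifting}

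\begin{proof}[Proof of Proposition~\ref{lifting}\textup{(1)}]
Let $F$ be an acyclic fibration. Then $NF$ lifts against
$\partial\Delta[m]\to\Delta[m]$ for $m=0,1,2,3$ because $F$ is, respectively,
surjective on objects, locally surjective on objects, locally full and locally
faithful. It does so for $m\ge4$ by coskeletality. Since $F$ reflects equivalences
and invertible $2$-morphisms, $NF$ reflects marked simplices. It therefore lifts
against $\Delta[m]\to\Delta[m]_t$ by Lemma~\ref{labels}.

Conversely, lifting against $\partial\Delta[m]\to\Delta[m]$ for $m\le3$ gives back
the same four properties. This is clear for $m=0,1$. For $m=2$, take
$f_{01}=\id$. For $m=3$, take the face $012$ to be constant and $\alpha_{123}$ to
be an identity. Then $\alpha_{023}$ and $\alpha_{013}$ form an arbitrary parallel
pair, and \eqref{R} says that they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lifting}\textup{(2)}]
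Lifting $NF$ against $\Lambda^k[1]\to\Delta^k[1]$, for either value of $k$, is the
same as lifting $F$ against $[0]\to\mathbb E$. Lifting $NF$ against
$\Lambda^1[2]\to\Delta^1[2]$, with $f_{01}=\id$, says that $F$ is a local
isofibration. This proves the ``if'' direction and settles the horns with $m=1$.

Now let $F$ be a fibration. We begin with the remaining horns.
\begin{itemize}
\item \emph{Horns with $m=2$.} A filler consists of the missing edge $t$ and an
isomorphism between $Wt$ and $d$, where for $k=0,1,2$ respectively
\[
(W,d)=(-*f_{01},\,f_{02}),\qquad(\id,\,f_{12}f_{01}),\qquad(f_{12}*-,\,f_{02}).
\]
The edge $f_{01}$ is marked if $k=0$, and $f_{12}$ is marked if $k=2$. So $W$ is
an equivalence of categories. Hence in any $2$-category a filler exists, and any
other filler is its transport along an isomorphism of $t$. Choose a filler in
$\cA$, lift the isomorphism that compares its image with the given filler in
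$\cB$, and transport along the lift.
\end{itemize}
For $m\ge3$ we show that a horn in the nerve of any $2$-category has exactly one
filler, which solves the lifting problem. Labels cause no difficulty, because the
only new non-degenerate marked simplex is the top one.
\begin{itemize}
\item \emph{Horns with $m=3$.} We must solve
\begin{equation}\tag{S}\label{S}
(f_{23}*\alpha_{012})\circ\alpha_{023}=(\alpha_{123}*f_{01})\circ\alpha_{013}
\end{equation}
for the $2$-morphism whose indices omit $k$. The other factor on the same side is
invertible, since its triangle is marked. If the unknown is whiskered, that is if
$k=0$ or $k=3$, then it is whiskered with a marked edge. By
Remark~\ref{facts}(2), there is a unique solution.

\item \emph{Horns with $m=4$.} Let $R_i$ be the instance of \eqref{R} that omits
$i$. The horn provides all the $2$-morphisms and all $R_i$ with $i\ne k$, and we
must deduce $R_k$. For $S\subseteq\{1,2,3\}$, let $f_S\colon x_0\to x_4$ be the
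composite of the edges joining consecutive elements of $\{0\}\cup S\cup\{4\}$.
Adding an element to $S$ gives a whiskering of one of the $\alpha$'s. We obtain a
cube with vertices $f_S$, whose six faces express the following equations.
\[
\begin{array}{l|l}
\text{face}&\text{equation}\\\hline
j\notin S\quad(j=1,2,3)&R_j\\
1\in S&R_0\text{ whiskered with }f_{01}\\
2\in S&\text{interchange for }\alpha_{012}\text{ and }\alpha_{234}\\
3\in S&R_4\text{ whiskered with }f_{34}
\end{array}
\]
The six paths from $f_\varnothing$ to $f_{\{1,2,3\}}$ form a hexagon in which
neighbours differ by one face. Five faces commute, so all six paths have the same
composite. The remaining face thus commutes after composition with one further
edge of the cube. This edge is a whiskering of $\alpha_{k-1,k,k+1}$ if $0<k<4$, it
is $\alpha_{014}$ if $k=0$, and it is $\alpha_{034}$ if $k=4$. In each case the
triangle is marked, so the edge can be cancelled. For $k=0,4$ we also cancel the
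whiskering with the equivalence $f_{01}$ or $f_{34}$.

\item \emph{Horns with $m\ge5$.} The horn contains the $3$-skeleton, so
coskeletality applies.
\end{itemize}

The other elementary anodyne extensions $K\to K'$ only add labels. By
Lemma~\ref{labels}, it suffices to show that every map $K\to N\cA$ sends the newly
marked simplices to marked simplices. This is automatic in dimension at least $3$,
which disposes of triviality, and of thinness for $m\ge4$.
\begin{itemize}
\item \emph{Thinness with $m=2$.} We have $f_{02}\cong f_{12}f_{01}$, and two of
the three edges are equivalences. Hence so is the third.

\item \emph{Thinness with $m=3$.} Three of the four factors in \eqref{S} are
invertible, hence so is the fourth. If $k=0$ or $k=3$, remove the whiskering by
Remark~\ref{facts}(2).

\item \emph{Saturation.} The new edges are $01$, $12$, $23$ and $03$. They are
equivalences by two-out-of-six, since $f_{12}f_{01}\cong f_{02}$ and
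$f_{23}f_{12}\cong f_{13}$ are equivalences and $f_{03}\cong f_{23}f_{02}$. The
new triangles are the joins of these edges with a vertex $v$ of $\Delta[l]$. For
$0\le i<j<k\le3$ the $2$-morphism $\alpha_{ijk}$ is invertible, so by \eqref{R}
\[
\alpha_{vik}\text{ is invertible}\iff
(f_{jk}*\alpha_{vij})\circ\alpha_{vjk}\text{ is invertible}.
\]
As $\alpha_{v13}$ and $\alpha_{v02}$ are invertible, two-out-of-six applies to the
composable $2$-morphisms
\[
\alpha_{v23},\qquad f_{23}*\alpha_{v12},\qquad f_{23}f_{12}*\alpha_{v01}.
\]
By Remark~\ref{facts}(2), the $2$-morphisms $\alpha_{v23}$, $\alpha_{v12}$ and
$\alpha_{v01}$ are invertible. Taking $ijk=023$ above, so is
$\alpha_{v03}$.\qedhere
\end{itemize}
\end{proof}

\begin{rmk}
In the February 2019 version of \cite{ORnerves}, the functor $c$ is said to send
$\Delta^k[2]'\to\Delta^k[2]''$ and $\eqD\to\Delta[3]^\sharp$ to isomorphisms. This
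would make completions unique, which fails as soon as an identity $1$-morphism has
a non-trivial automorphism. These maps are sent to acyclic cofibrations, which is
all that is needed, and Lemma~\ref{labels} accounts for the difference.
\end{rmk}

\section{Proof of Lemma~\ref{factor}}\label{sec:factor}

We first read the map $u\colon N\cC\to N\cL$ as a normal pseudofunctor. Write $Ux$
and $Uf$ for the images of vertices and edges. Write
$u_{g,f}(\alpha)\colon Uh\Rightarrow Ug\,Uf$ for the image of a triangle
$\alpha\colon h\Rightarrow gf$. Since $u$ preserves degenerate edges,
$U\id=\id$. For any $2$-morphism $\alpha\colon h\Rightarrow g$ and any composable
pair $f,g$, set
\[
U\alpha:=u_{g,\id}(\alpha)\colon Uh\Rightarrow Ug,\qquad
\phi_{g,f}:=u_{g,f}(\id_{gf})\colon U(gf)\Rightarrow Ug\,Uf.
\]
Since $u$ preserves degenerate triangles, $U\id_f$, $\phi_{f,\id}$ and
$\phi_{\id,f}$ are identities. Since it preserves marked triangles, $\phi_{g,f}$
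is invertible.

Given $\alpha\colon h'\Rightarrow h$, $\beta\colon h\Rightarrow gf$,
$\gamma\colon f\Rightarrow f'$ and $\delta\colon g\Rightarrow g'$, each row of the
following table is a $3$-simplex of $N\cC$. In the second row, $f,g,h$ is any
composable triple.
\[
\begin{array}{c|cccc}
(f_{01},f_{12},f_{23})&\alpha_{012}&\alpha_{023}&\alpha_{123}&\alpha_{013}\\\hline
(\id,f,g)&\id_f&\beta\circ\alpha&\beta&\alpha\\
(f,g,h)&\id_{gf}&\id_{hgf}&\id_{hg}&\id_{hgf}\\
(\id,f',g)&\gamma&\id_{gf}&\id_{gf'}&g*\gamma\\
(f,\id,g')&\id_f&\delta*f&\delta&\id_{gf}
\end{array}
\]
For their images under $u$, the relation \eqref{R} reads
\begin{align}
u_{g,f}(\beta\circ\alpha)&=u_{g,f}(\beta)\circ U\alpha,\tag{a}\\
(Uh*\phi_{g,f})\circ\phi_{h,gf}&=(\phi_{h,g}*Uf)\circ\phi_{hg,f},\tag{b}\\
(Ug*U\gamma)\circ\phi_{g,f}&=\phi_{g,f'}\circ U(g*\gamma),\tag{c}\\
u_{g',f}(\delta*f)&=(U\delta*Uf)\circ\phi_{g,f}.\tag{d}
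\end{align}
Taking $f=\id$ in (a) shows that $U$ preserves vertical composition. Taking
$\beta=\id$ gives
\begin{equation}\tag{e}
u_{g,f}(\alpha)=\phi_{g,f}\circ U\alpha.
\end{equation}
As $\delta*\gamma=(\delta*f')\circ(g*\gamma)$, equations (c), (d) and (e) combine
to
\begin{equation}\tag{f}
\phi_{g',f'}\circ U(\delta*\gamma)=(U\delta*U\gamma)\circ\phi_{g,f}.
\end{equation}
Finally, since $u$ is a section of $Ne$, the composite $eU$ is the identity on
objects, $1$-morphisms and $2$-morphisms, and $e\phi_{g,f}=\id_{gf}$.

\begin{proof}[Proof of Lemma~\ref{factor}]
We define $\cP$ as follows.
\begin{enumerate}
\item[(0)] Its objects are those of $\cC$.
\item[(1)] A $1$-morphism $x\to y$ is a pair $(f,\theta)$, where $f\colon x\to y$
is in $\cC$ and $\theta\colon Uf\Rightarrow w$ is an invertible $2$-morphism of
$\cL$, with arbitrary target, such that $e\theta=\id_f$. Composition is given by
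\[
(g,\kappa)(f,\theta)=(gf,\ (\kappa*\theta)\circ\phi_{g,f}).
\]
It is associative by (b), and the pairs $(\id_x,\id)$ are units.
\item[(2)] A $2$-morphism $(f,\theta)\Rightarrow(f',\theta')$ is a $2$-morphism
$f\Rightarrow f'$ of $\cC$. Both compositions are those of $\cC$.
\end{enumerate}
The projection $p\colon\cP\to\cC$ is bijective on objects and locally fully
faithful, and it sends $\hat f:=(f,\id_{Uf})$ to $f$. So $p$ is an acyclic
fibration.

Define $r\colon\cP\to\cL$ by
\[
r(x)=Ux,\qquad r(f,\theta)=\text{the target of }\theta,\qquad
r(\gamma)=\theta'\circ U\gamma\circ\theta^{-1}.
\]
It preserves horizontal composition of $2$-morphisms by (f), and visibly preserves
the rest of the structure. We have $er=p$. Moreover, $r$ is a local isofibration.
Indeed, given an isomorphism $\omega\colon r(f,\theta)\Rightarrow w'$, put
$\theta'=\omega\circ\theta\circ U(e\omega)^{-1}$. Then $e\theta'$ is an identity,
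and $e\omega\colon(f,\theta)\Rightarrow(ew',\theta')$ is an isomorphism over
$\omega$.

It remains to find $s\colon N\cC\to N\cP$ with $Nr\circ s=u$. On simplices, set
\[
s(x_i,f_{ij},\alpha_{ijk})=(x_i,\hat f_{ij},\alpha_{ijk}).
\]
This respects \eqref{R} and the simplicial operators, because $2$-morphisms of
$\cP$ compose as in $\cC$ and $\widehat{\id}_x$ is the identity. We have
$r\hat f=Uf$. Since $\hat g\hat f=(gf,\phi_{g,f})$, the $2$-functor $r$ sends a
triangle $\alpha\colon\hat h\Rightarrow\hat g\hat f$ to $\phi_{g,f}\circ U\alpha$,
which is $u_{g,f}(\alpha)$ by (e). So $Nr\circ s=u$ on simplices.

Now let $\ell$ be a non-distinguished label of a simplex $\sigma$ of $N\cC$. The
acyclic fibration $p$ sends $s(\sigma)$ to $\sigma$, so $s(\sigma)$ is marked. By
Lemma~\ref{labels} applied to $r$, it has a label over $u(\ell)$, and we take this
label to be $s(\ell)$.
\end{proof}

\end{document}
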